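\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{maintheorem}{Main Theorem (Well-Posedness)}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Vb}{\bar{\mathbf{V}}}
\newcommand{\Vo}{\mathring{\mathbf{V}}}
\newcommand{\Vt}{\widetilde{\mathbf{V}}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tv}{\tilde{v}}

\begin{document}

\title[Well-Posedness for the Euler-Nordstr\"om System]{A Short Proof of
Well-Posedness for the Euler-Nordstr\"om System with Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

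\begin{abstract}
The Euler-Nordstr\"om system describes a relativistic perfect fluid coupled to
a scalar gravitational field. Speck proved that, with a positive cosmological
constant, it is well-posed for $H^N$ perturbations of a constant state,
$N\geq3$. We give a short, self-contained proof. Replacing spatial derivatives
by central differences turns the system into an ordinary differential equation
in $H^N$. The Laplacian of an approximate solution satisfies a linear equation
whose source is one derivative smoother than the unknown, so it is the sum of a
smoother part and a small part. This yields one stability estimate in $H^N$,
from which existence, continuity in time, and continuous dependence on the data
follow together.
\end{abstract}

\maketitle

\section{Introduction}

For a quasilinear symmetric hyperbolic system, the energy method bounds
solutions in a high Sobolev norm $H^N$ and differences of solutions in lower
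norms. It does not bound differences in $H^N$, because the equation for a
difference contains one derivative too many. Well-posedness in $H^N$, which is
due to Kato \cite{Kato}, is therefore usually proved in stages. One constructs a
solution, shows that it is continuous in time with values in $H^N$, and then
proves continuous dependence by a further argument.

Our subject is the Euler-Nordstr\"om system with cosmological constant
$\kappa^2>0$, abbreviated EN$_\kappa$. Speck \cite{Speck} proved the following
theorem, whose precise form is given in Section \ref{S:Theorems}.

\begin{maintheorem}
Let $N\geq3$ be an integer and let $\Vb$ be a constant solution of EN$_\kappa$
describing a fluid at rest. For all initial data $\Vo\in\Vb+H^N$ with positive
pressure and entropy, there are a time $T>0$ and a unique solution $\V$ with
\[
\V-\Vb\in C^1_b([0,T]\times\R^3)\cap C^0([0,T],H^N)\cap C^1([0,T],H^{N-1}).
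\]
The same $T$ serves for an $H^N$ neighborhood of $\Vo$, on which
$\Vo-\Vb\mapsto\V-\Vb$ is continuous from $H^N$ to $C^0([0,T],H^N)$.
\end{maintheorem}

The proof in \cite{Speck} uses Christodoulou's energy currents \cite{C00,C07}
and an iteration over linear problems with mollified data. It refers to Majda
\cite{Majda} for the completion of the existence argument and to Kato's theory
of evolution operators for continuous dependence. Our goal is a proof that is
short when everything is written out. We quote no result about hyperbolic
equations, linear or nonlinear.

The energy current supplies a symmetrizer, so the problem takes the form
$\partial_tv+B^j(v)\partial_jv=f(v)$ with symmetrizable $B^j$. The main idea is
to differentiate this equation \emph{twice}. The function $z=\Delta v\in H^{N-2}$
satisfies
\begin{equation}\label{E:Idea}
\partial_tz+B^j(v)\partial_jz=\K z+g,
\end{equation}
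where the coefficients of the zeroth order operator $\K$ and the source $g$
involve only $v$ and $\nabla v$. They have $N-1$ derivatives, one more than $z$.
Writing $z(0)$ as an $H^{N-1}$ function plus a small $H^{N-2}$ function, we obtain
by linearity a decomposition of the same kind at all later times. Thus the high
frequencies of $v$ are uniformly small in $H^N$, and the elementary $L^2$
estimate for differences controls the remaining frequencies. We run this
argument on a finite difference approximation, where all the equations are
ordinary differential equations. The resulting inequality, Proposition
\ref{P:Stability}, compares approximations with different mesh sizes and
different data, and so it covers all three stages at once.

Several other routes are known for symmetric hyperbolic systems. The closest to
ours is that of Bahouri, Chemin and Danchin \cite[Theorem 4.24]{BCD} and Brauer
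and Karp \cite{BK}, and the idea of splitting a derivative of the solution into
two solutions of linear problems comes from there. They split the first
derivative, and both parts have the same regularity. Their argument needs a
prior existence theorem, the solvability of linear systems, and a lemma on the
dependence of linear solutions on their coefficients. The method of Bona and
Smith \cite{BS} obtains existence and continuity from one approximation, as we
do. It regularizes the data at every scale, propagates a norm higher than $H^N$
by a tame estimate, and balances that bound against a second difference
estimate, in $H^N$. Ifrim and Tataru \cite{IT} replace the last step by frequency
envelopes, and Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ} turn this into
an abstract interpolation theorem whose hypotheses are a tame estimate and a
weak Lipschitz bound. The proof below needs none of these steps. The nonlinear
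problem is solved only in $H^N$ and only with the given data, and all the
Sobolev estimates come from one linear energy inequality.

We have not found this use of \eqref{E:Idea} in the literature, although the gain
of a derivative in it is an elementary counterpart of Bony's paralinearization
\cite{Bony}. The other ingredients are classical. Symmetric systems and their
treatment by finite differences go back to Friedrichs \cite{Friedrichs}. The
relativistic Euler equations are known to be symmetrizable; see for instance
\cite{MU}. The decomposition into a smoother part and a small part is that of the
$K$-method of interpolation \cite{BL}.

\section{Remarks on the Notation}

\subsection{Coordinates and indices}
We write $t=x^0$ and $x=(x^1,x^2,x^3)$. Greek indices run from $0$ to $3$, Latin
indices run from $1$ to $3$, and repeated indices are summed regardless of
position. The Minkowski metric is $\underline g=\operatorname{diag}(-1,1,1,1)$, and
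$\mathbf e_1,\mathbf e_2,\mathbf e_3$ is the standard basis of $\R^3$. The
differentials of a function $\Phi$ on $\R^{10}$ are $\Phi'$ and $\Phi''$.

\subsection{Norms and function spaces}
The integer $N\geq3$ is fixed. For an integer $s\geq0$, the norm of
$H^s=H^s(\R^3)$ is given by
$\|u\|_s^2=\sum_{|\alpha|\leq s}\|\partial^\alpha u\|_{L^2}^2$, and
$\langle\cdot,\cdot\rangle$ is the $L^2$ inner product. The space $C^k_b$ consists
of the $C^k$ functions that are bounded together with their derivatives up to
order $k$. We write $X\Subset Y$ if $\bar X$ is a compact subset of $Y$.

\subsection{Standard facts}
We use Plancherel's theorem, Gronwall's inequality, and the Sobolev embeddings
$H^1\subset L^4$ and $H^2\subset C_0$, where $C_0$ denotes the continuous functions
vanishing at infinity, with the sup norm. The product and composition estimates
that we need are proved in the Appendix.

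We also use Picard's theorem in a Banach space $X$, in two forms. If
$\mathcal F:X\to X$ is Lipschitz on bounded sets, then $u'=\mathcal F(u)$ has a
unique maximal $C^1$ solution with given initial value, which continues as long
as it stays bounded. If $A:[0,T]\to\mathcal L(X)$ and $g:[0,T]\to X$ are
continuous, then $u'=Au+g$ has a $C^1$ solution on $[0,T]$ with any given initial
value.

\section{The EN$_\kappa$ System and its Energy Current}

\subsection{The equations}
We use the first order formulation of \cite[Section 4.1]{Speck}. The unknown is
\[
\V=(\eta,P,U^1,U^2,U^3,\phi,\psi_0,\psi_1,\psi_2,\psi_3),
\]
with values in the admissible set $\Oc=\{\V\in\R^{10}:\eta>0,\ P>0\}$. Here $\eta$ is
the entropy, $\phi$ is the Nordstr\"om potential, and $\psi_\nu$ stands for
$\partial_\nu\phi$. The pressure, energy density and four-velocity are
$e^{-4\phi}P$, $e^{-4\phi}R$ and $e^{-\phi}U$. Put
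\[
\U=(U^1,U^2,U^3)^{\mathsf T},\qquad U^0=(1+|\U|^2)^{1/2},\qquad
\Pi^{\mu\nu}=U^\mu U^\nu+\underline g^{\mu\nu}.
\]
The EN$_\kappa$ system is
\begin{align}
U^\mu\partial_\mu\eta&=0,\label{E:EN1}\\
U^\mu\partial_\mu P+Q\frac{U^k}{U^0}\partial_0U^k+Q\,\partial_kU^k
 &=(4P-3Q)U^\mu\psi_\mu,\label{E:EN2}\\
(R+P)U^\mu\partial_\mu U^j+\Pi^{\mu j}\partial_\mu P
 &=(3P-R)\Pi^{\mu j}\psi_\mu,\label{E:EN3}\\
-\partial_0\psi_0+\partial_j\psi_j&=\kappa^2\phi+R-3P,\label{E:EN4}\\
\partial_0\psi_j-\partial_j\psi_0&=0,\label{E:EN5}\\
\partial_0\phi&=\psi_0.\label{E:EN6}
\end{align}
As in \cite{Speck}, the equation of state makes $R$ and the speed of sound $\sigma$
smooth functions of $(\eta,P,\phi)$, and on $\Oc$ we have
\begin{equation}\label{E:EOS}
R\geq0,\qquad 0<\sigma<1,\qquad Q=\sigma^2(R+P).
\end{equation}
A \emph{classical solution} is a $C^1$ map $[0,T]\times\R^3\to\Oc$ satisfying
\eqref{E:EN1}--\eqref{E:EN6}.

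\subsection{The symmetric form}
Define a positive definite matrix $G$ and vectors $w^\mu\in\R^3$ by
\[
G=(I+\U\U^{\mathsf T})^{-1}=I-\frac{\U\U^{\mathsf T}}{(U^0)^2},\qquad
w^0=\frac{\U}{U^0},\qquad w^j=\mathbf e_j .
\]
Then $G\,(\Pi^{\mu1},\Pi^{\mu2},\Pi^{\mu3})^{\mathsf T}=w^\mu$. For $\mu=1,2,3$ this is the
definition of $G$, and for $\mu=0$ it follows from $G\U=\U/(U^0)^2$. Divide
\eqref{E:EN2} by $Q$ and multiply \eqref{E:EN3} by $G$. Their left-hand sides
become
\[
Q^{-1}U^\mu\partial_\mu P+w^\mu\cdot\partial_\mu\U
\qquad\text{and}\qquad
w^\mu\partial_\mu P+(R+P)U^\mu G\,\partial_\mu\U .
\]
After we also change the sign of \eqref{E:EN4} and list the equations in the
order of the unknowns, the system reads
\begin{equation}\label{E:Sym}
\A^\mu(\V)\,\partial_\mu\V=\F(\V),
\end{equation}
where $\A^\mu$ and $\F$ are smooth on $\Oc$ and each $\A^\mu$ is symmetric. The
quadratic forms $\dot J^\mu=\dot\V\cdot\A^\mu\dot\V$, for $\dot\V\in\R^{10}$, are
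\[
\dot J^\mu=U^\mu\Big[\dot\eta^2+\frac{\dot P^2}{Q}+(R+P)\,\dot\U\cdot G\dot\U\Big]
+2\dot P\,w^\mu\cdot\dot\U+\dot I^\mu,
\]
with $\dot I^0=\dot\phi^2+\dot\psi_\nu\dot\psi_\nu$ and
$\dot I^j=-2\dot\psi_0\dot\psi_j$. Up to a factor of $2$ in $\dot I^\mu$, this is the
energy current of \cite{Speck}, whose fluid part is Christodoulou's \cite{C07}.

\begin{lemma}\label{L:Positive}
On $\Oc$, the matrix $\A^0$ is positive definite, and $\A^0+n_j\A^j\geq0$ for all
$n\in\R^3$ with $|n|\leq1$.
\end{lemma}

\begin{proof}
Let $a=U^0+n\cdot\U>0$ and $b=w^0+n$. Then $b\cdot\U=a-1/U^0$ and
$|b|^2=|n|^2-1+2a/U^0-1/(U^0)^2$, so
\[
b\cdot G^{-1}b=|b|^2+(b\cdot\U)^2=a^2+|n|^2-1\leq a^2 .
\]
Let $q=\dot P^2/Q+(R+P)\,\dot\U\cdot G\dot\U$. By the Cauchy-Schwarz inequality and
\eqref{E:EOS},
\[
2|\dot P\,b\cdot\dot\U|\leq2a|\dot P|(\dot\U\cdot G\dot\U)^{1/2}\leq a\sigma q .
\]
Hence
$\dot J^0+n_j\dot J^j\geq a\dot\eta^2+a(1-\sigma)q+\dot\phi^2
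+(1-|n|)\dot\psi_\nu\dot\psi_\nu$, which gives both claims.
\end{proof}

\section{Assumptions on the Initial Data}\label{S:Data}

\subsection{Admissible data}
Fix a constant state $\Vb=(\bar\eta,\bar P,0,0,0,\bar\phi,0,0,0,0)\in\Oc$ with
$\kappa^2\bar\phi+\bar R-3\bar P=0$, so that $\F(\Vb)=0$. We assume that
\[
\Vo-\Vb\in H^N,\qquad \Vo(\R^3)\subset\Oc_1,\qquad \Vb\in\Oc_1,
\]
for some open sets $\Oc_1\Subset\Oc_2\Subset\Oc$. Such sets exist whenever
$\Vo\in\Vb+H^N$ takes values in $\Oc$, because $\Vo$ is continuous and tends to $\Vb$
at infinity. The perturbation need not be small or compactly supported.

\subsection{A cutoff in state space}
Let $\chi\in C_c^\infty(\Oc)$ with $0\leq\chi\leq1$. For $v\in\R^{10}$ define
\[
S(v)=\chi\A^0+(1-\chi)I,\qquad B^j(v)=S(v)^{-1}\chi\A^j,\qquad
f(v)=S(v)^{-1}\chi\F,
\]
where $\chi,\A^\mu,\F$ are evaluated at $\Vb+v$ and the products with $\chi$ are
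extended by zero. These functions are smooth on $\R^{10}$ and constant outside a
compact set, and $f(0)=0$. The matrices $S$ and $SB^j$ are symmetric. By Lemma
\ref{L:Positive} there is $c\in(0,1]$ such that
\begin{equation}\label{E:S}
c^2I\leq S\leq c^{-2}I,\qquad S+n_jSB^j\geq0\quad(|n|\leq1).
\end{equation}
Wherever $\chi(\V)=1$, the EN$_\kappa$ system for $\V=\Vb+v$ is equivalent to
\begin{equation}\label{E:Cut}
\partial_tv+B^j(v)\partial_jv=f(v).
\end{equation}

\section{The Well-Posedness Theorems}\label{S:Theorems}

\begin{theorem}[Local Existence and Uniqueness]\label{T:Existence}
Let $\Vo$ be as in Section \ref{S:Data}. For some $T>0$, the EN$_\kappa$ system has
exactly one classical solution $\V$ on $[0,T]\times\R^3$ with $\V(0)=\Vo$. It takes
values in $\Oc_2$ and satisfies
\[
\V-\Vb\in C^1_b([0,T]\times\R^3)\cap C^0([0,T],H^N)\cap C^1([0,T],H^{N-1}).
\]
If $\psi_j=\partial_j\phi$ at $t=0$, then $\psi_\nu=\partial_\nu\phi$ everywhere, and
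$\phi-\bar\phi$ belongs to $C^2_b([0,T]\times\R^3)$ and to $C^k([0,T],H^{N+1-k})$ for
$k=0,1,2$.
\end{theorem}

\begin{corollary}\label{C:Uniform}
There are $\delta,T,C_*>0$ such that the conclusions of Theorem \ref{T:Existence}
hold on $[0,T]$ for all data within $H^N$ distance $\delta$ of $\Vo$. Any two of the
resulting solutions satisfy, for $0\leq t\leq T$,
\begin{gather*}
\|\V(t)-\Vb\|_N+\|\partial_t\V(t)\|_{N-1}\leq C_*,\\
\|\V(t)-\Vt(t)\|_{N-1}\leq C_*\|\V(0)-\Vt(0)\|_{N-1}.
\end{gather*}
For a fixed system and background, $\delta$, $T$ and $C_*$ depend only on $N$,
$\Oc_1$, $\Oc_2$ and an upper bound for $\|\Vo-\Vb\|_N$.
\end{corollary}

\begin{theorem}[Continuous Dependence on Initial Data]\label{T:Continuity}
Let $\V$ be a classical solution on any interval $[0,T]$ with
$\V-\Vb\in C^0([0,T],H^N)$, and suppose that $\|\Vo^m-\V(0)\|_N\to0$. Then for all
large $m$ the solution $\V^m$ with data $\Vo^m$ exists on $[0,T]$, has the
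regularity stated in Theorem \ref{T:Existence}, and
\[
\lim_{m\to\infty}\ \sup_{0\leq t\leq T}\|\V^m(t)-\V(t)\|_N=0 .
\]
\end{theorem}

\subsection{The structure of the proof}
Section \ref{SS:Approx} introduces the approximation of \eqref{E:Cut} and the
linear energy inequality. Section \ref{SS:Stability} applies that inequality to
the difference of two approximations and to the Laplacian of one, and deduces
the stability estimate. We pass to the limit in Section \ref{SS:Limit}, prove
uniqueness in Section \ref{SS:Unique}, and remove the cutoff in the last two
subsections. Until then $\chi$ is arbitrary but fixed.

\subsection{The approximation and the energy inequality}\label{SS:Approx}
For $0<h\leq1$ let
\[
D_j^hu(x)=\frac{u(x+h\mathbf e_j)-u(x-h\mathbf e_j)}{2h}.
\]
This operator commutes with derivatives and is bounded on every $H^s$. Its symbol
is $i\sin(h\xi_j)/h$, and $|\sin\theta|\leq|\theta|$,
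$|\sin\theta-\theta|\leq\theta^2$. Therefore
\begin{equation}\label{E:D}
\|D_j^hu\|_s\leq\|u\|_{s+1},\qquad\|(D_j^h-\partial_j)u\|_0\leq h\|u\|_2 .
\end{equation}
If $a(x)$ is a bounded, Lipschitz, symmetric matrix and $u\in L^2$, a change of
variables gives
\begin{equation}\label{E:Parts}
\begin{split}
\big|2\langle aD_j^hu,u\rangle\big|
&=\Big|\int\frac{a(x)-a(x+h\mathbf e_j)}{h}\,u(x+h\mathbf e_j)\cdot u(x)\,dx\Big|\\
&\leq\|\partial_ja\|_{L^\infty}\|u\|_0^2 .
\end{split}
\end{equation}

We approximate \eqref{E:Cut} by
\begin{equation}\label{E:ODE}
\partial_tv+B^j(v)D_j^hv=f(v).
\end{equation}
By Lemmas \ref{L:Product} and \ref{L:Composition}, this is an ordinary differential
equation in $H^N$ whose vector field is Lipschitz on bounded sets. An
\emph{$h$-solution bounded by $M$} is a solution $v\in C^1([0,T],H^N)$ of
\eqref{E:ODE}, with $T\leq1$, such that $\|v(t)\|_N\leq M$ on $[0,T]$. From now on,
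unless stated otherwise, $C$ denotes a constant depending only on $N$, $M$ and the
functions $S,B^j,f$. In particular, \emph{$C$ is independent of $h$ and $T$.} By
\eqref{E:D}, \eqref{E:ODE} and Lemma \ref{L:Composition},
\begin{equation}\label{E:Lip}
\|\partial_tv\|_{N-1}\leq C,\qquad\text{and so}\qquad
\|\partial_tv\|_{L^\infty}+\|\nabla v\|_{L^\infty}\leq C .
\end{equation}
We associate with $v$ the linear operator $L=\partial_t+B^j(v)D_j^h$.

\begin{lemma}[Energy inequality]\label{L:Energy}
Let $v$ be an $h$-solution bounded by $M$, and let $0\leq s\leq N$. If
$z\in C^1([0,T],H^s)$ satisfies $\|Lz\|_s\leq\Gamma\|z\|_s+\gamma$ on $[0,T]$, with
constants $\Gamma,\gamma\geq0$, then
\[
\|z(t)\|_s\leq c^{-2}e^{C(1+\Gamma)t}\big(\|z(0)\|_s+\gamma t\big).
\]
\end{lemma}

\begin{proof}
Write $S$, $B^j$, $z_\alpha$ for $S(v)$, $B^j(v)$, $\partial^\alpha z$, and define
$E\geq0$ by $E^2=\sum_{|\alpha|\leq s}\langle Sz_\alpha,z_\alpha\rangle$. Then
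$c\|z\|_s\leq E\leq c^{-1}\|z\|_s$. We have $Lz_\alpha=\partial^\alpha Lz-k_\alpha$,
where
\[
k_\alpha=\sum_{0\neq\beta\leq\alpha}\binom{\alpha}{\beta}
(\partial^\beta B^j)\,D_j^hz_{\alpha-\beta}.
\]
In each term, the first factor is bounded by $C$ in $H^{N-|\beta|}$ by Lemma
\ref{L:Composition}, and the second is bounded by $\|z\|_s$ in $H^{|\beta|-1}$ by
\eqref{E:D}. These two indices add up to $N-1\geq2$, so Lemma \ref{L:Product} gives
$\|k_\alpha\|_0\leq C\|z\|_s$. Next,
\[
\frac{d}{dt}E^2=\sum_{|\alpha|\leq s}\Big(\langle(\partial_tS)z_\alpha,z_\alpha\rangle
-2\langle SB^jD_j^hz_\alpha,z_\alpha\rangle
+2\langle S(\partial^\alpha Lz-k_\alpha),z_\alpha\rangle\Big).
\]
The first two terms are at most $CE^2$, by \eqref{E:Lip} and by \eqref{E:Parts} with
$a=SB^j$. Hence $\frac{d}{dt}E^2\leq2C(1+\Gamma)E^2+2c^{-1}\gamma E$. Apply Gronwall's
inequality to $(E^2+\varepsilon)^{1/2}$ and let $\varepsilon\to0$.
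\end{proof}

\begin{lemma}[Uniform time]\label{L:Time}
Given $r>0$, let $M=2c^{-2}r$. There is $\tau=\tau(r)\in(0,1]$ such that, for every
$h$, all data with $\|v(0)\|_N\leq r$ give rise to an $h$-solution on $[0,\tau]$
bounded by $M$.
\end{lemma}

\begin{proof}
As long as $t\leq1$ and the solution is bounded by $M$, we have
$\|Lv\|_N=\|f(v)\|_N\leq C\|v\|_N$. Lemma \ref{L:Energy} with $z=v$ then gives
$\|v(t)\|_N\leq c^{-2}e^{Ct}r$. Choose $\tau$ with $e^{C\tau}<2$. The norm cannot reach
$M$ on $[0,\tau]$, so the solution continues up to time $\tau$.
\end{proof}

\subsection{The stability estimate}\label{SS:Stability}
In this subsection $v$ is an $h$-solution and $\tv$ is an $\tilde h$-solution. Both
are bounded by $M$ on $[0,T]$, and all estimates hold for every $t\in[0,T]$.

\begin{lemma}[Differences in lower norms]\label{L:Low}
We have
\begin{align}
\|v(t)-\tv(t)\|_0&\leq C\big(\|v(0)-\tv(0)\|_0+h+\tilde h\big),\label{E:Low0}\\
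\|v(t)-\tv(t)\|_{N-1}&\leq C\|v(0)-\tv(0)\|_{N-1}\qquad\text{if }h=\tilde h.
\label{E:Low1}
\end{align}
\end{lemma}

\begin{proof}
Subtracting the equations, we find
\[
L(v-\tv)=f(v)-f(\tv)-\big(B^j(v)-B^j(\tv)\big)D_j^h\tv
-B^j(\tv)\big(D_j^h-D_j^{\tilde h}\big)\tv .
\]
Since $\|D_j^h\tv\|_{N-1}\leq M$, Lemmas \ref{L:Product} and \ref{L:Composition} bound
all but the last term by $C\|v-\tv\|_s$ in $H^s$, for $s\leq N-1$. The last term
vanishes if $h=\tilde h$, and by \eqref{E:D} it is always bounded by $C(h+\tilde h)$
in $L^2$. Apply Lemma \ref{L:Energy} with $s=0$ and with $s=N-1$.
\end{proof}

The next lemma is the main step.

\begin{lemma}[Splitting]\label{L:Split}
For every $y\in H^{N+1}$ there is a decomposition $\Delta v=z^\flat+z^\sharp$ with
\[
\|z^\flat(t)\|_{N-1}\leq C\big(1+\|y\|_{N+1}\big),\qquad
\|z^\sharp(t)\|_{N-2}\leq C\|v(0)-y\|_N .
\]
\end{lemma}

\begin{proof}
Applying $\Delta$ to \eqref{E:ODE} gives
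\[
L\Delta v=\Delta\big(f(v)\big)-\Delta\big(B^j(v)\big)D_j^hv
-2\,\partial_k\big(B^j(v)\big)D_j^h\partial_kv .
\]
We express every second derivative on the right through $\Delta v$. For
$\Phi=f$ or $B^j$ we have
$\Delta(\Phi(v))=\Phi'(v)\Delta v+\Phi''(v)(\partial_kv,\partial_kv)$. Also
$D_j^h\partial_kv=m_{jk}\Delta v$, where $m_{jk}$ is the Fourier multiplier with symbol
$\xi_k\sin(h\xi_j)/(h|\xi|^2)$. This symbol is real, even and bounded by $1$, so
$m_{jk}$ has norm at most $1$ on every $H^s$. Therefore
\begin{equation}\label{E:Laplace}
L\Delta v=\K\Delta v+g,
\end{equation}
where
\begin{align*}
\K z&=f'(v)z-\big((B^j)'(v)z\big)D_j^hv-2\big((B^j)'(v)\partial_kv\big)m_{jk}z,\\
g&=f''(v)(\partial_kv,\partial_kv)-(B^j)''(v)(\partial_kv,\partial_kv)\,D_j^hv .
\end{align*}
The functions $\partial_kv$ and $D_j^hv$ are bounded by $M$ in $H^{N-1}$, and
$N-1\geq2$. So Lemmas \ref{L:Product} and \ref{L:Composition} give
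\[
\|g\|_{N-1}\leq C,\qquad\|\K z\|_s\leq C\|z\|_s\quad(s=N-2,\ N-1).
\]
The same lemmas show that $g$ is continuous in $t$ with values in $H^{N-1}$, and
that $\K$ and $B^j(v)D_j^h$ are continuous in $t$ with values in
$\mathcal L(H^{N-1})$.

Let $z^\flat\in C^1([0,T],H^{N-1})$ solve the linear ordinary differential equation
\[
Lz^\flat=\K z^\flat+g,\qquad z^\flat(0)=\Delta y .
\]
Lemma \ref{L:Energy} with $s=N-1$ gives the first estimate. By \eqref{E:Laplace}, the
remainder $z^\sharp=\Delta v-z^\flat\in C^1([0,T],H^{N-2})$ satisfies
$Lz^\sharp=\K z^\sharp$ and $z^\sharp(0)=\Delta(v(0)-y)$. Lemma \ref{L:Energy} with
$s=N-2$ gives the second.
\end{proof}

For $u\in H^N$ and $\varepsilon\geq0$, define
\[
\omega_u(\varepsilon)=\inf_{\lambda\geq1,\ y\in H^{N+1}}
\Big(\lambda^N\varepsilon+\lambda^{-1}\big(1+\|y\|_{N+1}\big)+\|u-y\|_N\Big).
\]
Then $\omega_u(\varepsilon)\to0$ as $\varepsilon\to0$: first choose $y$ close to $u$, then
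$\lambda$ large, then $\varepsilon$ small. As an infimum of affine functions,
$\omega_u$ is upper semicontinuous.

\begin{proposition}[Stability in $H^N$]\label{P:Stability}
We have
\[
\|v(t)-\tv(t)\|_N\leq C\,\omega_{v(0)}\big(\|v(0)-\tv(0)\|_N+h+\tilde h\big).
\]
\end{proposition}

\begin{proof}
If $u\in H^N$, $\Delta u=a+b$ and $\lambda\geq1$, then Plancherel's theorem gives
\begin{equation}\label{E:HighLow}
\|u\|_N\leq C\big(\lambda^N\|u\|_0+\lambda^{-1}\|a\|_{N-1}+\|b\|_{N-2}\big).
\end{equation}
Indeed, the first term accounts for $|\xi|\leq\lambda$, and for $|\xi|>\lambda$ we have
$|\xi|^N|\hat u|\leq\lambda^{-1}|\xi|^{N-1}|\hat a|+|\xi|^{N-2}|\hat b|$.

Let $\varepsilon=\|v(0)-\tv(0)\|_N+h+\tilde h$. Split $\Delta v$ and $\Delta\tv$ by Lemma
\ref{L:Split}, using the same $y$ for both. Apply \eqref{E:HighLow} with $u=v-\tv$,
$a=z^\flat-\tilde z^\flat$ and $b=z^\sharp-\tilde z^\sharp$. By \eqref{E:Low0} and
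$\|\tv(0)-y\|_N\leq\|v(0)-y\|_N+\varepsilon$, we obtain
\[
\|v(t)-\tv(t)\|_N\leq
C\Big(\lambda^N\varepsilon+\lambda^{-1}\big(1+\|y\|_{N+1}\big)+\|v(0)-y\|_N\Big).
\]
Take the infimum over $\lambda$ and $y$.
\end{proof}

\subsection{Passing to the limit}\label{SS:Limit}

\begin{proposition}\label{P:Cut}
Let $r$, $M$, $\tau$ be as in Lemma \ref{L:Time}. For all data with $\|v(0)\|_N\leq r$,
equation \eqref{E:Cut} has a solution
\[
v\in C^1_b([0,\tau]\times\R^3)\cap C^0([0,\tau],H^N)\cap C^1([0,\tau],H^{N-1})
\]
with $\|v\|_N\leq M$ and $\|\partial_tv\|_{N-1}\leq C$. Any two of these solutions
satisfy \eqref{E:Low1} and
\begin{equation}\label{E:Modulus}
\sup_{0\leq t\leq\tau}\|v(t)-\tv(t)\|_N\leq
C\,\omega_{v(0)}\big(\|v(0)-\tv(0)\|_N\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $v^h$ be the $h$-solution with the given data. By Proposition
\ref{P:Stability}, the family $v^h$ is Cauchy in $C^0([0,\tau],H^N)$ as $h\to0$. Call
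its limit $v$. By \eqref{E:D},
$\|D_j^hv^h-\partial_jv\|_0\leq\|v^h-v\|_1+h\|v\|_2\to0$ uniformly in $t$. We may
therefore pass to the limit in $L^2$ in the integrated form of \eqref{E:ODE}:
\[
v(t)=v(0)+\int_0^t\big(f(v)-B^j(v)\partial_jv\big)\,dt' .
\]
The integrand is continuous with values in $H^{N-1}$ and is bounded there by $C$.
Hence $v\in C^1([0,\tau],H^{N-1})$ solves \eqref{E:Cut}, and $v\in C^1_b$ by Sobolev
embedding. The two difference estimates follow on letting $h=\tilde h\to0$ in
\eqref{E:Low1} and in Proposition \ref{P:Stability}.
\end{proof}

\subsection{Uniqueness and the speed of propagation}\label{SS:Unique}
The following standard argument requires no decay at infinity.

\begin{lemma}\label{L:Unique}
Consider two $C^1$ solutions on $[0,T]\times\R^3$, either both of \eqref{E:Sym} or
both of \eqref{E:Cut}. If they agree at $t=0$ on the ball $|x-x_0|\leq\ell$, then they
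agree wherever $|x-x_0|\leq\ell-t$.
\end{lemma}

\begin{proof}
Let $\V,\Vt$ solve \eqref{E:Sym}, and put $Z=\V-\Vt$. On the compact region in
question,
\[
\A^\mu(\V)\partial_\mu Z=\F(\V)-\F(\Vt)-\big(\A^\mu(\V)-\A^\mu(\Vt)\big)\partial_\mu\Vt
\]
is bounded by a constant times $|Z|$. By symmetry and Lemma \ref{L:Positive}, the
current $J^\mu=Z\cdot\A^\mu(\V)Z$ then satisfies $\partial_\mu J^\mu\leq C'J^0$ there,
where $C'$ depends on the solutions and the region. Let $\Sigma_t$ be the ball
$|x-x_0|\leq\ell-t$, with outer unit normal $n$. The divergence theorem and Lemma
\ref{L:Positive} give
\[
\frac{d}{dt}\int_{\Sigma_t}J^0
=\int_{\Sigma_t}\partial_\mu J^\mu-\int_{\partial\Sigma_t}(J^0+n_jJ^j)
\leq C'\int_{\Sigma_t}J^0 .
\]
Thus $Z=0$ on $\Sigma_t$ by Gronwall's inequality. For \eqref{E:Cut}, multiply by $S$
and use \eqref{E:S} in place of Lemma \ref{L:Positive}.
\end{proof}

\subsection{Proof of Theorem \ref{T:Existence} and Corollary \ref{C:Uniform}}
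Choose $\chi$ equal to $1$ on $\bar\Oc_2$, and let $d>0$ be the distance from
$\bar\Oc_1$ to the complement of $\Oc_2$. Choose $\delta\leq1$ so that
$\|u\|_N\leq\delta$ implies $\|u\|_{L^\infty}\leq d/3$, and take any
$r\geq1+\|\Vo-\Vb\|_N$. For all data within $H^N$ distance $\delta$ of $\Vo$,
Proposition \ref{P:Cut} gives a solution $v$ of \eqref{E:Cut} on $[0,\tau]$ with
$\|\partial_tv\|_{L^\infty}\leq C$. Let $T=\min\{\tau,d/(3C)\}$. On $[0,T]$, the
function $\V=\Vb+v$ stays within $2d/3$ of $\bar\Oc_1$. It therefore takes values in
$\Oc_2$ and solves the EN$_\kappa$ system. Its regularity and the estimates of the
corollary are contained in Proposition \ref{P:Cut}, and uniqueness follows from
Lemma \ref{L:Unique}.

Finally, \eqref{E:EN5} and \eqref{E:EN6} give $\partial_t(\psi_j-\partial_j\phi)=0$. If
this difference vanishes initially, then $\partial_\nu\phi=\psi_\nu$ everywhere, and
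the regularity of the $\psi_\nu$ gives the stated regularity of $\phi$. \qed

\begin{remark}
Inequality \eqref{E:Modulus} shows that the solution map is continuous on the
neighborhood in Corollary \ref{C:Uniform}, so the Main Theorem is now proved.
Theorem \ref{T:Continuity} extends the continuity to any interval on which the
limiting solution exists.
\end{remark}

\subsection{Proof of Theorem \ref{T:Continuity}}
Let $v=\V-\Vb$. The set $v([0,T])$ is compact in $H^N\subset C_0$, so $\V\to\Vb$ as
$|x|\to\infty$, uniformly in $t$. Hence the range of $\V$ has compact closure in
$\Oc$. Choose $\chi$ equal to $1$ on a neighborhood of this closure, so that $v$
solves \eqref{E:Cut}. Let $r=1+\sup_t\|v(t)\|_N$, and choose
$0=t_0<t_1<\dots<t_n=T$ with steps at most $\tau(r)$. By Lemma \ref{L:Unique}, $v$
coincides on $[t_i,t_{i+1}]$ with the solution that Proposition \ref{P:Cut} provides
for the data $v(t_i)$.

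Set $v^m(0)=\Vo^m-\Vb$. Suppose that $v^m$ has been constructed up to time $t_i$ for
large $m$, and that $v^m(t_i)\to v(t_i)$ in $H^N$. Then $\|v^m(t_i)\|_N\leq r$ for
large $m$. Proposition \ref{P:Cut} continues $v^m$ to time $t_{i+1}$, and
\eqref{E:Modulus} gives $v^m\to v$ in $C^0([t_i,t_{i+1}],H^N)$. After $n$ steps,
$v^m\to v$ in $C^0([0,T],H^N)$. By \eqref{E:Cut}, $\partial_tv^m$ is continuous in
$H^{N-1}$ across the times $t_i$. The convergence is uniform on $[0,T]\times\R^3$, so
$\chi(\Vb+v^m)=1$ for large $m$, and $\V^m=\Vb+v^m$ is the required solution. \qed

\appendix
\section{Products and Compositions}

These two estimates are standard. We include their proofs for completeness. All
Sobolev indices are nonnegative integers.

\begin{lemma}\label{L:Product}
If $p+q\geq2$, then $\|uw\|_0\leq C(p,q)\|u\|_p\|w\|_q$. If $p\geq2$ and $s\leq p$, then
$\|uw\|_s\leq C(p)\|u\|_p\|w\|_s$.
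\end{lemma}

\begin{proof}
For the first claim, use $H^2\subset L^\infty$ if $p\geq2$ or $q\geq2$, and use
$H^1\subset L^4$ if $p=q=1$. For the second, let $|\alpha|\leq s$ and apply the first
claim to each term $\partial^\beta u\,\partial^{\alpha-\beta}w$ of the Leibniz formula.
The indices $p-|\beta|$ and $s-|\alpha|+|\beta|$ are nonnegative and add up to at
least $p$.
\end{proof}

\begin{lemma}\label{L:Composition}
Let $\Phi$ be a smooth array-valued function on $\R^{10}$ that is constant outside a
compact set. If $\|v\|_N,\|\tv\|_N\leq M$ and $s\leq N$, then, with $C=C(N,M,\Phi)$,
\begin{gather*}
\|\Phi(v)-\Phi(0)\|_N\leq C,\qquad\|\Phi(v)u\|_s\leq C\|u\|_s,\\
\|\Phi(v)-\Phi(\tv)\|_s\leq C\|v-\tv\|_s .
\end{gather*}
\end{lemma}

\begin{proof}
First let $v,\tv\in C_c^\infty$. We have $|\Phi(v)-\Phi(0)|\leq C|v|$. For
$1\leq|\alpha|\leq N$, the derivative $\partial^\alpha(\Phi(v))$ is a sum of terms
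$\Phi^{(k)}(v)(\partial^{\alpha_1}v,\dots,\partial^{\alpha_k}v)$ with
$\alpha_1+\dots+\alpha_k=\alpha$. Since $2(N-1)>N$, at most one $|\alpha_i|$ exceeds
$N-2$. Estimating a factor of highest order in $L^2$ and the others in $L^\infty$
proves the first inequality. The second follows from it and Lemma
\ref{L:Product}. The third follows from the second, applied to $\Phi'$, and the
identity
\[
\Phi(v)-\Phi(\tv)=\int_0^1\Phi'\big(\tv+\theta(v-\tv)\big)(v-\tv)\,d\theta .
\]
By the third inequality with $s=N$, all three extend to $H^N$ by density.
\end{proof}

\end{document}
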